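# How Much Feedback Removes the Dispersion of a Common-Message Broadcast Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common message is sent to $K$ decoders over a discrete memoryless broadcast channel of capacity $C$, with average blocklength $\ell$ and error probability $\epsilon$. If each decoder feeds back only a stop signal, the logarithm of the maximum code size falls short of $C\ell/(1-\epsilon)$ by order $\sqrt\ell$. Trillingsgaard, Yang, Durisi, and Popovski asked how much additional feedback removes this back-off. We answer the question for every $K$, under regularity conditions close to theirs. The square-root term can be removed if and only if a certain matrix of divergences has rank $K$, and then one extra acknowledgment per decoder is necessary and sufficient. With $r$ extra acknowledgments, the optimal back-off is either $\Theta(\ell^{1/(r+2)})$ or, up to a polylogarithmic factor, $\ell^{1/2^{r+1}}$, depending on the channel. These orders do not improve if each acknowledgment is replaced by the decoder's entire output history. Full feedback gives back-off $O(\log\ell)$. If the rank is less than $K$, we determine the exact square-root term under full feedback.

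## I. Introduction

Suppose that one message must reach $K$ decoders through discrete memoryless channels $W_1,\dots,W_K$ that share an input. With or without feedback, the capacity is
$$C=\max_P\min_k I(P,W_k).\tag{1}$$
Fixed-length codes without feedback approach $C$ at a speed of order one over the square root of the blocklength [1].

For a single decoder, variable-length codes converge much faster. Polyanskiy, Poor, and Verdú [2] proved that the maximum number of codewords at average blocklength $\ell$ and error probability $\epsilon$ satisfies
$$\log M^*(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}-O(\log\ell).\tag{2}$$
The absence of a $\sqrt\ell$ term is called *zero dispersion*. The only feedback needed for (2) is a stop signal. Under full feedback, the coefficient of the logarithm is now known for channels with positive transition probabilities [3], [4].

For several decoders, Trillingsgaard, Yang, Durisi, and Popovski [5], [6] showed that stop signals leave a back-off of order $\sqrt\ell$. The decoders accumulate information at randomly different speeds, and the encoder has to wait for the slowest. In [7], the same authors proved that full feedback restores zero dispersion when $K=2$ and both component capacities exceed $C$. Their encoder tracks the two information densities and tilts the input distribution toward the decoder that lags. Error exponents for this channel are studied in [8], and codes with few permitted decoding times in [9].

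Two questions close [6]. Does convergence improve if the encoder may react to the stop signals it has received? And how much feedback is needed for the dispersion to vanish?

It is not evident that a small amount can suffice. To balance the decoders, the encoder must know their information densities to within $o(\sqrt\ell)$. The encoder does not know the outputs, and a decoder that has not finished does not know the codeword. In the simplest case, the task is to estimate a Hamming distance to within $o(\sqrt\ell)$, which for arbitrary strings requires $\Omega(\ell)$ bits of communication [10].

*Contribution.* We allow each decoder $r$ feedback messages in addition to its stop signal. The channels that satisfy the conditions of Section II fall into three classes, defined by linear algebra. Their optimal back-offs from $C\ell/(1-\epsilon)$ are as follows.

| Class | $r$ messages | Full feedback |
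|---|---|---|
| curved | $\Theta(\ell^{1/(r+2)})$ | $O(\log\ell)$ |
| flat | $\ell^{1/2^{r+1}}$, up to a factor $O(\log^4\ell)$ | $O(\log\ell)$ |
| rigid | $(\Xi+o(1))\sqrt{\ell/(1-\epsilon)}$ for $r\ge1$ | $(\Xi+o(1))\sqrt{\ell/(1-\epsilon)}$ |

Here $\Xi>0$ is a Gaussian width of the set of Lagrange multipliers of (1). In the first two rows, the achievability bounds for finite $r$ use only acknowledgments (ACKs), which have no content. The converse bounds allow messages of unlimited size and an encoder that reacts to stop signals. The cases $r=0$ and $r=1$ therefore answer the two questions of [6]. As a by-product, we show that the fixed-length second-order term achieved in [7] is optimal without the constant-variance condition imposed there.

The main idea in the achievability proof is to measure an information density by letting the decoder decode. The message is released in pieces, and the input distribution is tilted so that each decoder in turn decodes everything released so far. The time of its ACK reveals its information density, and almost no information is lost in the process. The converse shows that a good code must keep the imbalance between the decoders inside a narrowing range. This is unlikely to happen if one decoder stays silent for too long.

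Several ingredients come from earlier work. Tilting the input to balance the decoders is due to [7]. Threshold decoding and randomized stopping at time zero are from [2]. We use the classical analysis of random tree codes (see [11]) and Lindley's recursion [12]. The change of measure is a form of the meta-converse [13], with a mixture over types as in [6]. A reduction of feedback codes to a fixed composition, related to the one in Appendix C, appears in [14]. Iterated square roots also arise in multistage testing [15].

*Notation.* Logarithms are natural, and $k$ ranges over $\{1,\dots,K\}$. We write $\mathbf 1$ for the all-one vector, $\|\cdot\|$ for the maximum norm, $x^\pm=\max\{\pm x,0\}$, and $\Phi$ for the standard Gaussian distribution function. Floors of vectors are taken entrywise. The letter $c$ denotes a positive constant that does not depend on the blocklength and may change at each occurrence. For a code of size $M$, we put $\lambda=\log M$ and $h=\log\lambda$.

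## II. System Model

The channel has a finite input alphabet $\mathcal X$ and $K\ge2$ finite output alphabets. The outputs are conditionally independent given the input, with laws $W_k(\cdot|x)$. Output letters that no input can produce are deleted. For an input distribution $P$, let
$$\imath_k(P;x,y)=\log\frac{W_k(y|x)}{PW_k(y)},$$
and let $I(P)$ be the vector of the mutual informations $I_k(P)=I(P,W_k)$. Let $C_k=\max_PI_k(P)$.

Let $P^*$ attain (1), and put $Q_k=P^*W_k$. Let $d_k(x)$ and $V_k(x)$ be the mean and variance of $\imath_k(P^*;x,Y)$ for $Y\sim W_k(\cdot|x)$, and put $V_k=\sum_xP^*(x)V_k(x)$. Let $G$ be the $K\times|\mathcal X|$ matrix with entries $d_k(x)=D(W_k(\cdot|x)\|Q_k)$. Then
$$I_k(P)=(GP)_k-D(PW_k\|Q_k).\tag{3}$$
Define
$$\Lambda=\Big\{\eta\in[0,1]^K:\ \sum_k\eta_k=1,\ \ \sum_k\eta_kd_k(x)=C\text{ for all }x\Big\}.$$
We assume the following.

1. $P^*$ is unique and has full support, and $I_k(P^*)=C$ for all $k$.
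2. $\Lambda$ contains a vector with positive entries. We fix one and call it $\eta$.
3. If $PW_k=Q_k$ for all $k$, then $\sum_xP(x)V_k(x)>0$ for all $k$.

Condition 1 is assumed in [6]. Under it, $\Lambda$ is the nonempty set of Lagrange multipliers of (1).

Condition 2 is implicit in [6]. By Stiemke's lemma, it fails only if some perturbation of $P^*$ helps one decoder to first order and harms none. In that case, the minimum that defines the achievability constant of [6] is not attained.

Condition 3 reduces to the condition $V_k>0$ of [6] whenever the output distributions determine the input distribution, as they do for binary inputs. It also holds if all $V_k(x)$ are positive. In general it is stronger than $V_k>0$. We do not need the inequalities among the $C_k$ that the converse of [6] requires.

Consider the subspaces
$$\mathcal L=\Big\{Gv:\sum_xv_x=0\Big\},\qquad \mathcal L_0=\{Gv:\ vW_k=0\text{ for all }k\}.$$
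By (3), $\mathcal L$ consists of the first-order changes of $I(P)$ that the encoder can produce, and $\mathcal L_0$ of those it can produce without changing any output distribution. We have $\mathcal L_0\subseteq\mathcal L\subseteq\eta^\perp$, and $\Lambda$ is the set of probability vectors orthogonal to $\mathcal L$.

**Definition 1.** The channel is *rigid* if $\mathcal L\ne\eta^\perp$, *curved* if $\mathcal L_0\ne\mathcal L=\eta^\perp$, and *flat* if $\mathcal L_0=\eta^\perp$.

Since $GP^*=C\mathbf 1$, the channel is rigid exactly when $\operatorname{rank}G<K$, or equivalently when $\Lambda$ has more than one element.

**Definition 2.** An $(\ell,M,\epsilon)$-code with $r$ reports, $0\le r\le\infty$, consists of:

1. Common randomness $U$, independent of the message $J$, which is uniform on $M$ values.
2. For each $k$, feedback symbols $F_{k,t}$ that are functions of $(U,Y_k^t)$. They take values in an arbitrary set containing a symbol called silence. At most $r$ of them, the *reports*, differ from silence.
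3. For each $k$, a stopping time $\tau_k$ of the filtration $\sigma(U,Y_k^t)$, such that $T=\max_k\tau_k$ satisfies $\mathbb E[T]\le\ell$.
4. Encoders that compute $X_t$ from $U$, $J$, and the feedback symbols and stop signals of all decoders up to time $t-1$.
5. Estimates $\hat J_k$, computed from $(U,Y_k^{\tau_k})$, with $\mathbb P[\hat J_k\ne J]\le\epsilon$ for each $k$.

It is a code with $r$ *ACKs* if all reports have one fixed value and the encoder uses the stop signals only to terminate.

Like a stop signal, an ACK conveys information only through its timing. Codes with no ACKs are the stop-feedback codes of [6], and codes with $r=\infty$ reports have full feedback. As in [6], Carathéodory's theorem allows $U$ to be taken finite.

Let $M_r^*(\ell,\epsilon)$ be the maximum size of a code with $r$ reports. Its *back-off* is
$$B_r(\ell)=\frac{C\ell}{1-\epsilon}-\log M_r^*(\ell,\epsilon).$$
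Define $B_r^{\rm ack}(\ell)\ge B_r(\ell)$ in the same way for codes with $r$ ACKs.

## III. Main Results

### A. Nonasymptotic Achievability Bound

View the message as a string of bits, and divide time into *moves* of positive length. Move $i$ begins after time $t_i$, releases the next $a_i$ nats of the message, and uses a fixed input distribution. Let $P_t$ be the distribution in use at time $t$.

For each time $t$ and each bit string $w$, let $U$ contain an independent uniform variable, which is converted into a symbol $x_t(w)$ with law $P_t$. The encoder sends $x_t(w)$, where $w$ is the part of the message released so far.

For each candidate $w$ for the released part, decoder $k$ computes a *backlog* $R_k^w$. It starts at zero and is updated by
$$R\leftarrow R^++a_i\ \text{ at a release},\qquad R\leftarrow R-\imath_k(P_t;x_t,Y_{k,t})\ \text{ at time }t,\tag{4}$$
where $x_t$ is the symbol that would have been sent under $w$. We write $R_k$ for the backlog of the true candidate.

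**Lemma 1.** Suppose that the times, sizes, and distributions of the moves are functions of the past channel inputs and outputs. For each $k$ and $\gamma>0$, the probability that some wrong candidate has $R_k^w\le-\gamma$ at some time $t\le n$ is at most $n^2e^{-\gamma}$.

*Proof.* Condition on $J$ and on all channel inputs and outputs. This fixes the moves. Fix $t$ and a move $i$ with $t_i<t$, and let $a$ be the total size of the moves from $i$ to the current one. At most $e^a$ candidates first differ from the truth in the piece released by move $i$.

For each of them, the symbols $x_s$ with $t_i<s\le t$ are independent with laws $P_s$. Hence $\Sigma=\sum_{t_i<s\le t}\imath_k(P_s;x_s,Y_{k,s})$ satisfies $\mathbb E[e^\Sigma]=1$. By (4), $R_k^w\ge a-\Sigma$. Markov's inequality gives $\mathbb P[R_k^w\le-\gamma]\le e^{-a-\gamma}$. Sum over the candidates, $i$, and $t$. ∎

A decoder can therefore detect when its true backlog reaches $-\gamma$. The next lemma lets the encoder move the $K$ backlogs independently. Fix a closed ball $\mathcal V$ around $P^*$, in the interior of the simplex, on which all $I_k\ge C/2$. On $\mathcal V$, the information densities are uniformly bounded wherever $W_k(y|x)>0$.

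**Lemma 2.** If the channel is not rigid, there is $\kappa>0$ with the following property. For all $a>0$ and $u\in\mathbb R^K$ with $\|u\|\le\kappa a$, there are a real $n\in(0,ca]$ and $P\in\mathcal V$ such that
$$nI(P)=a\mathbf 1-u,\qquad 0\le C-\langle\eta,I(P)\rangle\le c\|u\|^2/a^2.$$
If the channel is flat, we may require $\langle\eta,I(P)\rangle=C$.

*Proof.* For $v$ with zero sum, consider the smooth map $(s,v)\mapsto sI(P^*+v)$. At $(1/C,0)$, its value is $\mathbf 1$ and its derivative is $(s,v)\mapsto Cs\mathbf 1+Gv/C$. The derivative is onto because $\mathcal L=\eta^\perp$, so the map has a smooth local right inverse.

Evaluate this inverse at $\mathbf 1-u/a$, and put $n=as$ and $P=P^*+v$. Then $\|v\|\le c\|u\|/a$, and (3) gives
$$C-\langle\eta,I(P)\rangle=\sum_k\eta_kD(PW_k\|Q_k)\le c\|v\|^2.$$
In the flat case, the derivative remains onto when $v$ is restricted by $vW_k=0$ for all $k$, and the divergences then vanish. ∎

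### B. Nonasymptotic Converse Bound

Fix any code, and let the encoder and channel keep running after $T$. Let $\chi_k$ be the indicator of $\hat J_k=J$, and put
$$S_k(t)=\sum_{s\le t}\imath_k(P^*;X_s,Y_{k,s}),\qquad N_k(t)=S_k(t)-\sum_{s\le t}d_k(X_s),\qquad O_k=S_k(T)-\lambda\chi_k.$$
Each $N_k$ is a martingale with bounded increments for $\mathcal F_t=\sigma(U,J,Y_1^t,\dots,Y_K^t)$. Moreover,
$$\langle\eta',S(t)\rangle=Ct+\langle\eta',N(t)\rangle\qquad\text{for all }\eta'\in\Lambda.\tag{5}$$

**Lemma 3.** Let $\mu$ be a probability law on infinite output sequences of decoder $k$, and let $\Gamma(t)=\mu(Y_k^t)/\prod_{s\le t}Q_k(Y_{k,s})$. For $\tau=\tau_k$ and for $\tau=T$,
$$\mathbb E\big[\Gamma(\tau)e^{\lambda\chi_k-S_k(\tau)}\big]\le2.$$

*Proof.* Let $\tilde{\mathbb P}$ describe the same code when the outputs of decoder $k$ are drawn from $\mu$, independently of $(U,J)$, and the other channels are unchanged. On $\mathcal F_t$, the absolutely continuous part of $\tilde{\mathbb P}$ with respect to $\mathbb P$ has density $\Gamma(t)e^{-S_k(t)}$.

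Summing over the events $\{\tau=t\}$ bounds the expectation by $M\,\tilde{\mathbb P}[\tau_k<\infty,\hat J_k=J]+1$. Under $\tilde{\mathbb P}$, the decoder's observations are independent of $J$, so this probability is at most $1/M$. ∎

Taking $\Gamma=1$, and applying optional stopping to (5), we obtain
$$\mathbb E[O_k^-]\le2,\qquad \mathbb E\langle\eta,O\rangle\le\beta:=C\ell-(1-\epsilon)\lambda.\tag{6}$$
In particular, $\beta\ge-2$. For an optimal code, $\beta=(1-\epsilon)B_r(\ell)$.

### C. Asymptotic Expansions

Throughout, $\epsilon\in(0,1)$ is fixed and $\ell\to\infty$.

**Theorem 4.** Fix an integer $r\ge0$. If the channel is curved, then
$$B_r(\ell)=\Theta\big(\ell^{1/(r+2)}\big)\quad\text{and}\quad B_r^{\rm ack}(\ell)=\Theta\big(\ell^{1/(r+2)}\big).$$
If the channel is flat, then for all large $\ell$,
$$c^{-1}\ell^{1/2^{r+1}}\le B_r(\ell)\le B_r^{\rm ack}(\ell)\le c\,\ell^{1/2^{r+1}}\log^4\ell.$$

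*Proof.* See Appendix A for achievability and Appendix B for the converse. ∎

The exponents have a simple explanation. Suppose that the $j$th measurement is made when about $m_j$ channel uses remain, with $m_0\approx\ell$. It reveals an imbalance of order $\sqrt{m_{j-1}}$. On a curved channel, correcting this imbalance costs $m_{j-1}/m_j$, by Lemma 2. The noise after the last measurement cannot be corrected. The total cost is
$$\frac{m_0}{m_1}+\dots+\frac{m_{r-1}}{m_r}+\sqrt{m_r},$$
whose minimum has order $\ell^{1/(r+2)}$. On a flat channel, correction is free, but it requires $m_j$ to be at least of order $\sqrt{m_{j-1}}$.

**Theorem 5.** Let $Z_1,\dots,Z_K$ be independent with $Z_k\sim\mathcal N(0,V_k)$, and let
$$\Xi=\mathbb E\Big[\max_{\eta'\in\Lambda}\langle\eta',Z\rangle\Big].$$
If the channel is rigid, then $\Xi>0$ and, for every $1\le r\le\infty$,
$$\log M_r^*(\ell,\epsilon)=\frac{C\ell}{1-\epsilon}-\Xi\sqrt{\frac{\ell}{1-\epsilon}}+o(\sqrt\ell).$$
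If the channel is not rigid, then $B_\infty(\ell)=O(\log\ell)$.

*Proof.* See Appendix C. ∎

Together, the two theorems answer the questions of [6].

**Corollary 6.** Full feedback gives zero dispersion if and only if $\operatorname{rank}G=K$. In that case, one ACK per decoder in addition to the stop signal also gives zero dispersion. Stop signals alone never do, even if the encoder reacts to them. No fixed number of reports gives the expansion (2).

The method also applies to fixed-length codes. Let $M_{\rm f}^*(n,\epsilon)$ be the maximum size of a full-feedback code with $\tau_1=\dots=\tau_K=n$.

**Proposition 7.** Assume only Condition 1 and $V_k>0$ for all $k$. For every $\eta'\in\Lambda$ and $\epsilon<1/K$,
$$\log M_{\rm f}^*(n,\epsilon)\le nC+\Big(n\sum_k\eta_k'^2V_k\Big)^{1/2}\Phi^{-1}(K\epsilon)+o(\sqrt n).$$

*Proof.* See Appendix D. ∎

For $K=2$ and $C_1,C_2>C$, the right-hand side is shown to be achievable in [7]. The matching converse there assumes that $\sum_k\eta_kV_k(x)$ does not depend on $x$. Proposition 7 removes this assumption.

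## IV. Examples

### A. Binary Symmetric Channels

For $K$ identical binary symmetric channels, $G$ has rank one and $\Lambda$ is the whole simplex. Thus $\Xi=\mathbb E[\max_kZ_k]$. This equals the stop-feedback constant found in [6], so full feedback does not improve the second-order term.

### B. Asymmetric Channels

Let $W_1$ be the Z-channel with crossover probability $1/2$, and let $W_2$ be its mirror image. Then $P^*$ is uniform, $V_1=V_2=\frac18\log^23$, and
$$G=\log\tfrac43\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}.$$
The channel is curved. With zero, one, and two ACKs, the back-off has order $\ell^{1/2}$, $\ell^{1/3}$, and $\ell^{1/4}$.

With two independent decoders of each kind, the channel becomes rigid. The set $\Lambda$ consists of the vectors that give total weight $1/2$ to each pair, and $\Xi=\sqrt{V_1/\pi}$.

The four-input example of [6, Fig. 2] is flat. Shifting probability between its two pairs of inputs changes the mutual informations but not the output distributions. One ACK reduces its back-off to $\ell^{1/4}$, up to a polylogarithmic factor.

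## V. Conclusion

Whenever feedback can remove the dispersion of a channel satisfying Conditions 1–3, one extra ACK per decoder removes it. For every $r$, ACKs attain the same power of $\ell$ as reports of unlimited size.

We have not determined the constants in Theorem 4, the exact logarithmic factor for flat channels, or whether ACKs alone attain $\Xi$ on every rigid channel. The results are asymptotic, and the construction has not been tuned for short blocklengths.

## Appendix A: Proof of Theorem 4 (Achievability)

All achievability proofs use the following reduction from [2]. Suppose that, for all large $\lambda$ that are multiples of $\log2$, there is a code with error probabilities at most $1/\lambda$ and
$$C\,\mathbb E[T]\le\lambda+g(\lambda),\tag{7}$$
where $g$ is nondecreasing and $g(\lambda)=o(\lambda)$. Use $U$ to stop all decoders at time zero with probability $\epsilon-1/\lambda$. The errors are then at most $\epsilon$, and the average length is at most $(1-\epsilon)(\lambda+g(\lambda)+O(1))/C$. Hence the back-off is at most $g(C\ell/(1-\epsilon))+O(1)$.

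Put $\gamma=\lceil h^2\rceil$ and $m_0=\lambda$. For $1\le j\le r$, put
$$m_j=\lambda^{1-j/(r+2)}\ \text{ (curved)},\qquad m_j=h^4\sqrt{m_{j-1}}\ \text{ (flat)}.$$
Let $\sigma_j=\sqrt{m_{j-1}}$ for $1\le j\le r+1$. Each $\sigma_j$, and each ratio $\sigma_j/\sigma_{j+1}$, grows at least as a positive power of $\lambda$.

In the curved case, $\sigma_{r+1}=\lambda^{1/(r+2)}=m_{j-1}/m_j$. In the flat case, $\sigma_{r+1}\le h^4\lambda^{1/2^{r+1}}$. It therefore suffices to prove (7) with $g=c\sigma_{r+1}$.

### Step 1: An ideal system

Use the code of Section III-A, with time divided into frames of $\gamma$ channel uses. In the ideal system, every decoder hears every ACK, and decoder $k$ *fires* at the end of a frame if its true backlog satisfies $R_k\le-\gamma$. Both idealizations are removed in Step 4.

All parties maintain a prediction $\hat R\in\mathbb R^K$, initially zero. It increases by $a\mathbf 1$ at a release of size $a$ and decreases by $I(P_t)$ at time $t$. When decoder $k$ sends an ACK, $\hat R_k$ is reset to zero.

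A move of size $a$ with *target* $z\in\mathbb R^K$ is defined as follows. Let $u=z-\hat R$, computed before the release. The move is *feasible* if $a\ge\gamma$ and $\|u\|\le\kappa a$. A feasible move takes $(n,P)$ from Lemma 2 and uses $P$ for $\lceil n/\gamma\rceil$ frames. Its length is at most $c_1a$ for a constant $c_1$. After the release, $\hat R$ decreases linearly and reaches $z$ after $n$ channel uses. An infeasible move uses $P^*$ for one frame.

There are $r+1$ rounds. Round $j\le r$ consists of moves $i=0,1,2,\dots$ and obeys these rules.

- All decoders start the round *active*. An active decoder that fires sends an ACK and becomes *passive*. Any ACK ends the current move. The round ends when all decoders are passive.
- Move $0$ releases all but the last $m_j$ nats of the message. Move $i\ge1$ releases $m_j/(4i^2)$ nats. The amounts $m_j$ and $m_j/(4i^2)$ are rounded down to whole bits. At least $m_j/2$ nats remain after the round.
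- The target of move $i$ is $z_k=-i\sigma_j$ for active decoders and $z_k=\sigma_j$ for passive decoders.

Round $r+1$ is a single move that releases the rest of the message and has target $0$. It continues with the same input distribution until every decoder has fired. Each decoder stops when it first fires in this round. In any case, the system halts at time $\lfloor\lambda^2\rfloor$.

### Step 2: Behavior under typical noise

The processes
$$\tilde N_k(t)=\sum_{s\le t}\big(\imath_k(P_s;X_s,Y_{k,s})-I_k(P_s)\big)$$
are martingales with bounded increments for the filtration of the channel inputs and outputs. Continue them with $P^*$ after the system halts.

Let $s_0=0$. For $1\le j\le r$, let $s_j$ be the time at which move $0$ of round $j$ ends, or the halting time if that comes first. Let $\xi\ge1$ be the smallest number such that, for all $k$ and $1\le j\le r+1$, the oscillation of $\tilde N_k$ on
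$$[s_{j-1},\ s_{j-1}+2c_1m_{j-1}]\tag{8}$$
is at most $\xi\sigma_j$. The maximal form of Azuma's inequality gives $\mathbb P[\xi>x]\le ce^{-x^2/c}$. Thus $\xi$ has bounded moments, and $\mathbb P[\xi>h]=O(\lambda^{-2})$.

Assume that $\xi\le h$ and that $\lambda$ is large. We claim that move $i$ of round $j\le r$ has the following properties.

- **(a)** $i\le2\xi+K+1$.
- **(b)** The move is feasible.
- **(c)** During the move, $|R_k-\hat R_k|\le2\xi\sigma_j$ for active $k$, and $|R_k-\hat R_k|\le2\xi\sigma_{j+1}$ for passive $k$.
- **(d)** At its end, $R_k\ge-c\gamma$ for all $k$.
- **(e)** At its end, $\|\hat R\|\le c\xi\sigma_j$.

We argue by induction, assuming these properties for all earlier moves.

*Proof of (a).* Consider an earlier move of this round with index $i'\ge2\xi+1$. If it ran to its end, then (c) gave $R_k\le(2\xi-i')\sigma_j\le-\gamma$ for every active $k$. So every such move ended with an ACK. Fewer than $K$ ACKs have occurred in this round, which proves (a).

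*Proof of (b).* The very first move has $u=0$. Any other move follows a move of some round $j'\in\{j-1,j\}$. By (a), and by (e) for that preceding move,
$$\|u\|\le c\xi\sigma_{j'},\qquad a\ge m_{j'}/(c\xi^2).\tag{9}$$
Hence $a\ge\gamma$ and $\|u\|/a\le ch^3\sigma_{j'}/m_{j'}$. The ratio $\sigma_{j'}/m_{j'}$ is at most $\lambda^{-1/(2r+4)}$ in the curved case and equals $h^{-4}$ in the flat case. The move is therefore feasible.

*Proof of (c).* The last reset of an active decoder occurred at or after $s_{j-1}$, where time zero counts as a reset. That of a passive decoder occurred at or after $s_j$. Just after a reset, $|R_k-\hat R_k|\le c\gamma$, by (d).

Afterwards, $R_k-\hat R_k$ changes only through the increments of $\tilde N_k$ and through the truncation in (4). By (a) and (d), all truncations together amount to $O(h\gamma)=o(\sigma_{r+1})$.

The moves that begin at or after $s_{j-1}$ release at most $m_{j-1}$ nats in total, so the current move lies in the interval (8). If some decoder is passive, the same holds with $j+1$ in place of $j$. The definition of $\xi$ now gives (c).

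*Proof of (d).* An active decoder has $R_k>0$ just after the release. The move ends no later than the first frame after which $R_k\le-\gamma$, and one frame changes $R_k$ by at most $c\gamma$. A passive decoder has $\hat R_k\ge\sigma_j-c\gamma$ throughout the move, so
$$R_k\ge\sigma_j-c\gamma-2h\sigma_{j+1}>0.$$

*Proof of (e).* At the end of the move, before any reset, $\hat R=z+n'I(P)$, where $n'\ge-\gamma$ is $n$ minus the elapsed time. If $n'>0$, then some active decoder $k$ has fired, and (c) gives $\hat R_k\le2\xi\sigma_j$. Since $z_k=-i\sigma_j$ and $I_k(P)\ge C/2$, we get $n'\le c\xi\sigma_j$. This proves (e) and completes the induction.

The arguments for (b) and (c) also apply to the final move. It satisfies (9) if $r\ge1$, and it has $u=0$ if $r=0$. The bound $|R_k-\hat R_k|\le2\xi\sigma_{r+1}$ holds until $c_1m_r$ channel uses after $\hat R$ reaches zero. Since $\hat R_k$ decreases at rate at least $C/2$, all decoders have fired within $c\xi\sigma_{r+1}=o(m_r)$ uses after that time. Consequently, $T=O(\lambda)$ and
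$$R_k(T)\ge-c\xi\sigma_{r+1}.\tag{10}$$

### Step 3: Average length

On $\{\xi\le h\}$, the recursion (4), the bound on the truncations, and (10) give
$$\sum_{t\le T}\imath_k(P_t;X_t,Y_{k,t})\le\lambda+c\xi\sigma_{r+1}.$$

Consider the loss $\sum_{t\le T}(C-\langle\eta,I(P_t)\rangle)$. It is zero in the flat case. In the curved case, Lemma 2 and (9) bound the loss in one move by
$$c\|u\|^2/a\le c\xi^4m_{j'-1}/m_{j'}=c\xi^4\sigma_{r+1},$$
and there are at most $c\xi$ moves. In both cases,
$$CT+\langle\eta,\tilde N(T)\rangle\le\lambda+c\xi^5\sigma_{r+1}.$$

On $\{\xi>h\}$, the left-hand side is at most $c\lambda^2$. Since $\mathbb E[\tilde N(T)]=0$, we conclude that $C\,\mathbb E[T]\le\lambda+c\sigma_{r+1}$.

### Step 4: The real system

The real decoder fires when *some* candidate has $R_k^w\le-\gamma$. In the last round, it outputs that candidate. By Lemma 1, applied to the ideal system, a wrong candidate ever meets this test with probability at most $K\lambda^4e^{-\gamma}$.

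The encoder relays the ACKs over the forward channel. Since $I_k(P^*)>0$, each set $\{P:PW_k=Q_k\}$ is a proper affine section of the simplex. So there is $P^\circ$ with $P^\circ W_k\ne Q_k$ for all $k$. Choose $\mathcal V$ small enough that
$$\|PW_k-Q_k\|\le\tfrac14\|P^\circ W_k-Q_k\|\qquad\text{for all }P\in\mathcal V\text{ and all }k.$$
Decoder $k$ calls a frame *marked* if its empirical output distribution is closer to $P^\circ W_k$ than to $Q_k$.

After a frame that ends with ACKs, the encoder inserts $K+1$ control frames. The first is i.i.d. $P^\circ$. The $(k+1)$th is i.i.d. $P^\circ$ if decoder $k$ has just sent an ACK, and i.i.d. $P^*$ otherwise. Each decoder classifies a frame before processing it as data. If all classifications are correct, it learns every ACK before the next data frame.

By Hoeffding's inequality, some frame is misclassified with probability at most $c\lambda^2e^{-\gamma/c}$. The control frames take at most $rK(K+1)\gamma$ channel uses.

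Finally, forbid any decoder to send more than $r$ ACKs, and make each stop by time $2\lambda^2$. Except with probability $O(\lambda^{-2})$, the real system follows the ideal one on the data frames, and all decoders are correct. The exceptional event adds $O(1)$ to $\mathbb E[T]$. This proves (7) with $g=c\sigma_{r+1}$. ∎

## Appendix B: Proof of Theorem 4 (Converse)

Consider optimal codes, and put $b=\beta^++h$. By achievability and (6), $b=o(\lambda)$ and $\lambda\sim C\ell/(1-\epsilon)$. Let $\hat P_{s,t}$ be the type of $(X_{s+1},\dots,X_t)$.

### Step 1: Structure of good codes

The next lemma holds for all three classes of channels and every $r\le\infty$.

**Lemma 8.** Consider codes with $b=o(\lambda)$, and fix $\delta\in(0,1-\epsilon)$. There is a constant $A$ and, for all large $\ell$, an event $\mathcal G$ of probability at least $1-\delta$ on which, for all $k$ and all $0\le s<t\le T$,
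$$T\le A\lambda,\qquad |O_k|\le Ab,\qquad S_k(\tau_k)\ge\lambda\chi_k-A,\tag{11}$$
$$|N_k(t)-N_k(s)|\le A\sqrt{b(t-s)},\qquad \|\hat P_{s,t}W_k-Q_k\|\le A\sqrt{\frac b{t-s}},\tag{12}$$
$$\min\Big\{S_k(t)-S_k(s),\ \sum_{s<i\le t}V_k(X_i)\Big\}\ge\frac{t-s}A-Ab.\tag{13}$$
On $\mathcal G$, either all decoders are correct, or all are wrong and $T=O(b)$.

*Proof.* By (6), $\sum_k\eta_k\mathbb E|O_k|\le\beta+4$. All $\eta_k$ are positive, so Markov's inequality and Lemma 3 give (11).

In Lemma 3, let $\mu$ be a uniform mixture indexed by the pairs $s<t\le\lambda^2$ and the output types $q$ with denominator $t-s$. The corresponding component is the product law with marginal $q$ on $(s,t]$ and $Q_k$ elsewhere. There are at most $\lambda^c$ components. If $T\le\lambda^2$ and $\hat Q$ is the output type of decoder $k$ on $(s,t]\subseteq(0,T]$, then
$$(t-s)D(\hat Q\|Q_k)\le\log\Gamma(T)+ch.$$
By Lemma 3, $\log\Gamma(T)\le O_k+A$ except with probability $2e^{-A}$. Pinsker's inequality then gives $\|\hat Q-Q_k\|\le c\sqrt{b/(t-s)}$.

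By Azuma's inequality and a union bound, with probability $1-o(1)$ both $(t-s)\|\hat Q-\hat P_{s,t}W_k\|$ and $|N_k(t)-N_k(s)|$ are at most $c\sqrt{h(t-s)}$ for all $s<t\le\lambda^2$. This proves (12), after enlarging $A$.

If $(GP)_k=0$, then $W_k(\cdot|x)=Q_k$ on the support of $P$, so $\sum_xP(x)V_k(x)=0$. By Condition 3 and compactness, there is therefore $c_0>0$ such that
$$\max_k\|PW_k-Q_k\|\le c_0\ \Longrightarrow\ (GP)_k\ge c_0\text{ and }\sum_xP(x)V_k(x)\ge c_0\text{ for all }k.$$
With (12), this gives (13) when $t-s$ exceeds a large multiple of $b$. For shorter intervals, (13) follows from the boundedness of the increments, after enlarging $A$ again.

If some $\chi_k=0$, then $S_k(T)\le Ab$, and (13) gives $T=O(b)$. All entries of $S(T)$ are then $o(\lambda)$, so (11) forces every decoder to be wrong. ∎

Let $\mathcal E$ be the part of $\mathcal G$ on which all decoders are correct. Then $\mathbb P[\mathcal E]\ge1-\epsilon-\delta$. In the rest of this appendix, constants may depend on $\delta$, but not on the parameter $H$ introduced below.

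### Step 2: The imbalance must shrink

Choose $\theta\ne0$ with $\sum_k\theta_k=0$. In the curved case, $\dim\mathcal L_0^\perp\ge2$, and we also require $\theta\perp\mathcal L_0$. Relabel the decoders so that $\theta_1\ne0$. On $\mathcal E$,
$$|\langle\theta,S(T)\rangle|=|\langle\theta,O\rangle|\le cb.$$

In the curved case, the functional $v\mapsto\langle\theta,Gv\rangle$ vanishes whenever all $vW_k$ vanish. Hence it is bounded by $c\max_k\|vW_k\|$. Apply this to $v=\hat P_{s,T}-P^*$, and use $\langle\theta,GP^*\rangle=0$ and (12). In the flat case, use only the boundedness of the increments. On $\mathcal E$, for all $s\le T$, we get
$$|\langle\theta,S(s)\rangle|\le\begin{cases}c\big(b+\sqrt{b(T-s)}\big)&\text{(curved)},\\ c(b+T-s)&\text{(flat)}.\end{cases}\tag{14}$$

Let $H\ge2$ be a large constant. Define new scales by $m_0=\lambda$ and
$$m_{j+1}=m_j/(Hb)\ \text{ (curved)},\qquad m_{j+1}=\sqrt{m_j/H}\ \text{ (flat)}.$$
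Suppose, for a contradiction, that
$$m_{r+1}\ge Hb.\tag{15}$$
Then $m_{j+1}\le m_j/2$ for $j\le r$. We use decoder 2 as a clock, and set
$$\rho_j=\inf\{t\ge0:S_2(t)\ge\lambda-m_j\}.$$

On $\mathcal E$, (11) and (13) give $T-\tau_1\le cb$, and hence $S_2(\tau_1-1)\ge\lambda-cb$. For large $H$, it follows that $\rho_{r+1}<\tau_1$. The same two bounds give $T-\rho_{j+1}\le cm_{j+1}$. Since $S_2$ has bounded increments, $\rho_{j+1}-\rho_j\ge m_j/c$.

Insert these estimates into (14) and (13). For large $H$, on $\mathcal E$ and for $0\le j\le r$,
$$|\langle\theta,S(\rho_{j+1})\rangle|\le c\sqrt{m_j/H},\qquad \sum_{\rho_j<t\le\rho_{j+1}}V_1(X_t)\ge m_j/c.\tag{16}$$

### Step 3: A silent interval

Let $\mathcal E_j$ be the event that $\rho_{j+1}<\infty$, that (16) holds, and that decoder 1 sends neither a report nor its stop signal during $(\rho_j,\rho_{j+1}]$. There are $r+1$ such intervals and at most $r$ reports. Hence $\mathcal E\subseteq\mathcal E_0\cup\dots\cup\mathcal E_r$.

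Realize each $Y_{k,t}$ as a function of $X_t$ and an independent uniform variable $\omega_{k,t}$. For fixed $j$, run a modified system with the same $U$, $J$, and $\omega$, in which every signal sent by decoder 1 after time $\rho_j$ is suppressed. On $\mathcal E_j$, the two systems agree up to time $\rho_{j+1}$. So $\mathbb P[\mathcal E_j]$ is at most the probability that $\rho_{j+1}<\infty$ and (16) holds in the modified system.

In that system, condition on $U$, $J$, all the noise of decoders $2,\dots,K$, and the noise of decoder 1 up to time $\rho_j$. This determines all inputs, the processes $S_2,\dots,S_K$, the time $\rho_{j+1}$, and whether the second inequality in (16) holds. Because $\rho_j$ is a stopping time, the later variables $\omega_{1,t}$ are still independent and uniform.

If the second inequality in (16) holds, then $S_1(\rho_{j+1})-S_1(\rho_j)$ is conditionally a sum of independent bounded terms with total variance at least $m_j/c$. As $\theta_1\ne0$, the first inequality confines this sum to a fixed interval of length $c\sqrt{m_j/H}$. The Berry–Esseen theorem gives
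$$\mathbb P[\mathcal E_j]\le c\big(H^{-1/2}+m_j^{-1/2}\big)\le cH^{-1/2}.$$

Thus $1-\epsilon-\delta\le c(r+1)H^{-1/2}$, which is false for large $H$. For such $H$, (15) fails for all large $\ell$.

In the curved case, this means that $\lambda<(Hb)^{r+2}$. In the flat case, $m_{r+1}\ge\lambda^{1/2^{r+1}}/H$, so $b>\lambda^{1/2^{r+1}}/H^2$. Since $b=(1-\epsilon)B_r(\ell)^++\log\lambda$, both lower bounds follow. ∎

## Appendix C: Proof of Theorem 5

Put $n=\lambda/C$. If $\Lambda$ has two elements, the corresponding linear forms in $Z$ differ almost surely. Hence $\Xi>0$ for rigid channels.

### A. A code that does not announce its input distribution

Let $q$ range over a countable set of *plans*, with weights $p(q)>0$ of sum at most one. A plan specifies a distribution $P_t^q\in\mathcal V$ for every $t$. For each message $w$ and time $t$, an independent uniform variable in $U$ is converted into a symbol $x_t(w,q)$ with law $P_t^q$. The encoder may choose its plan gradually from the reported outputs, provided that $P_t^q$ is fixed before time $t$.

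Decoder $k$ stops and outputs $w$ as soon as some pair $(w,q)$ satisfies
$$\sum_{s\le t}\imath_k(P_s^q;x_s(w,q),Y_{k,s})\ge\lambda+h-\log p(q).$$
For $w\ne J$, the symbols are independent of the outputs. The exponential of the sum is then a nonnegative martingale of mean one, so it ever meets the threshold with probability at most $p(q)e^{-\lambda-h}$. The error probability is thus at most $1/\lambda$.

Suppose that the plan is fixed at a stopping time $t^\circ$ and uses one distribution $P$ afterwards. Suppose also that the true pair is then $\Delta_k$ below the threshold at decoder $k$. Put $\bar t=\max_k\Delta_k^+/I_k(P)$. For $t>\bar t$, Hoeffding's inequality bounds the conditional probability of $T>t^\circ+t$ by $K\exp(-(t-\bar t)^2/(ct))$. Summing over $t$ gives
$$\mathbb E[T\mid\text{inputs and outputs up to }t^\circ]\le t^\circ+\bar t+c\big(1+\|\Delta\|^{1/2}\big).\tag{17}$$

### B. Achievability with one report

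By linear programming duality,
$$\phi(z):=\min_{\eta'\in\Lambda}\langle\eta',z\rangle=\max_{y\in\mathcal L}\min_k(z_k+y_k).$$
A maximizer $y(z)$ satisfies $y_k\ge-2\|z\|$ and $\langle\eta,y\rangle=0$, so $\|y(z)\|\le c\|z\|$.

Use $P^*$ until time $t^\circ=\lfloor n-n^{3/4}\rfloor$, and put $m=n-t^\circ$. Every decoder then reports its outputs. The encoder computes $z=S(t^\circ)-Ct^\circ\mathbf 1$. It takes $q=\lfloor z\rfloor$ if $\|z\|\le\sqrt n\log n$, and $q=0$ otherwise. The second case has probability $O(\lambda^{-2})$ and contributes $O(1)$ to $\mathbb E[T]$. Uniform weights give $-\log p(q)=O(h)$.

Let $y=y(q)$, and choose $v$ with zero sum, $Gv=y$, and $\|v\|\le c\|y\|$. After $t^\circ$, use $P=P^*+v/m$. Then $\Delta_k=Cm-z_k+O(h)$, and (3) gives $I_k(P)=C+y_k/m+O(\|y\|^2/m^2)$. Therefore, in the first case,
$$\frac{\Delta_k}{I_k(P)}=m-\frac{z_k+y_k}C+O(n^{1/4}\log^2n)\le m-\frac{\phi(z)}C+o(\sqrt n).$$

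By (5), $\phi(z)=\phi(N(t^\circ))$. Up to $t^\circ$, the increments of $N$ are i.i.d. with covariance $\operatorname{diag}(V_k)$. The central limit theorem and uniform integrability give $\mathbb E[\phi(z)]=-\Xi\sqrt n+o(\sqrt n)$. Now (17) yields (7) with $g=\Xi\sqrt n+o(\sqrt n)$, as required.

### C. Achievability with full feedback

Let the channel be curved or flat. Put $a_j=2^{-j}\lambda$, and let $s=O(h)$ be the last index with $a_s\ge h^2$. Transmission begins with $s$ blocks.

Let $\tilde S$ be the vector of accumulated information densities of the true pair. Let $e_j=(\lambda-a_j)\mathbf 1-\tilde S$, evaluated at the end of block $j$, so that $e_0=0$.

Before block $j$, set $q_j=\lfloor e_{j-1}/\sqrt{a_j}\rfloor$, and replace $q_j$ by zero if $\|q_j\|>\kappa\sqrt{a_j}$. Apply Lemma 2 with $a=a_j$ and $u=-\sqrt{a_j}\,q_j$. Use the resulting distribution for the resulting length, rounded up. After block $s$, which ends at time $t^\circ$, use $P^*$. The plan is $q=(q_1,\dots,q_s)$, with
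$$-\log p(q)=\sum_{j,k}\big(|q_{j,k}|+1\big).$$
These weights sum to less than one, because $\sum_{i\in\mathbb Z}e^{-|i|}<e$.

Write the centered information densities of block $j$ as $\sqrt{a_j}\,\zeta_j$. Hoeffding's inequality gives $\mathbb P[\|\zeta_j\|>x]\le ce^{-x^2/c}$. If $q_j$ was not replaced, then
$$\|e_j\|\le c\sqrt{a_j}\,(1+\|\zeta_j\|).$$
So no replacement occurs if all $\|\zeta_j\|\le h^{3/4}$. The complementary event has probability $O(\lambda^{-2})$, and on it the quantities below are $O(\lambda)$. It follows that
$$\mathbb E\|q_j\|^2=O(1),\qquad \mathbb E\|e_s\|=O(h),\qquad \mathbb E[-\log p(q)]=O(h).$$

By Lemma 2, the sum of $C-\langle\eta,I(P_t)\rangle$ over block $j$ is at most $c\|q_j\|^2$. Optional stopping gives
$$C\,\mathbb E[t^\circ]=\mathbb E\langle\eta,\tilde S(t^\circ)\rangle+O(h)=\lambda-a_s+O(h).$$
Finally, $\Delta_k=a_s+e_{s,k}+h-\log p(q)$ and $a_s<2h^2$. So (17) gives $C\,\mathbb E[T]\le\lambda+O(h)$. With (7) and $\beta\ge-2$, this proves $B_\infty(\ell)=O(\log\ell)$.

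### D. Converse for rigid channels

Consider optimal full-feedback codes. Part B shows that $b=o(\lambda)$, so Lemma 8 applies. Let
$$\psi(z)=\max_{\eta'\in\Lambda}\langle\eta-\eta',z\rangle.$$
This function is nonnegative, Lipschitz, and positively homogeneous, and $\mathbb E[\psi(Z)]=\Xi$.

On $\mathcal E$, (5) gives $\langle\eta-\eta',O\rangle=\langle\eta-\eta',N(T)\rangle$ for every $\eta'\in\Lambda$. Hence $\langle\eta,O\rangle+\sum_kO_k^-$ is at least $\psi(N(T))$ on $\mathcal E$, and it is nonnegative everywhere. By (6),
$$\beta+2K\ge\mathbb E\big[\psi(N(T))1_{\mathcal E}\big].\tag{18}$$

We next identify the input type $\hat P=\hat P_{0,T}$ on $\mathcal E$. By (11) and (12), $T\,G\hat P=\lambda\mathbf 1+o(\lambda)$. Taking the inner product with $\eta$ gives $T=n+o(n)$. Then (3) and (12) give $I(\hat P)=C\mathbf 1+o(1)$. Since $P^*$ is unique, each letter $x$ is used $nP^*(x)+o(n)$ times, uniformly on $\mathcal E$.

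Realize the channel by independent i.i.d. arrays of output tuples, one array for each input letter. The $i$th use of $x$ reads the $i$th entry of its array. Let $N^x(i)$ be the sum of the increments of $N$ associated with the first $i$ entries, and put
$$Z^{(n)}=n^{-1/2}\sum_xN^x(\lfloor nP^*(x)\rfloor).\tag{19}$$
Then $Z^{(n)}$ converges in distribution to $Z$. By Kolmogorov's maximal inequality, $(N(T)/\sqrt n-Z^{(n)})1_{\mathcal E}\to0$ in probability.

Fix $0<\alpha<\min_xP^*(x)$. For large $\ell$, the events $\mathcal E$ and $\{T>\alpha n\}$ coincide on $\mathcal G$. The latter event depends only on $U$, $J$, and the first $\lfloor\alpha n\rfloor$ entries of each array. Deleting those entries from (19) gives a vector that is independent of this event and is within $c\sqrt\alpha$ of $Z^{(n)}$ in mean.

For the bounded Lipschitz function $\psi_L=\min\{\psi,L\}$, (18) therefore implies
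$$\liminf_{\ell\to\infty}\frac\beta{\sqrt n}\ge(1-\epsilon-\delta)\,\mathbb E[\psi_L(Z)]-L\delta-c\sqrt\alpha.$$
Let $\alpha\to0$, then $\delta\to0$, and then $L\to\infty$. Since $\beta=(1-\epsilon)B_\infty(\ell)$ and $n\sim\ell/(1-\epsilon)$, we obtain
$$B_\infty(\ell)\ge\Xi\sqrt{\ell/(1-\epsilon)}-o(\sqrt\ell).$$
As $B_\infty\le B_r\le B_1$ for $r\ge1$, the theorem follows. ∎

## Appendix D: Proof of Proposition 7

Suppose that codes with $\lambda\ge nC+a\sqrt n$ exist for infinitely many $n$. Let $\hat P$ and $\hat Q_k$ be the input and output types.

Apply Lemma 3 with $\mu$ the uniform mixture of the i.i.d. laws whose marginals are types with denominator $n$. Outside an event of probability $o(1)$, $\chi_k=1$ implies
$$S_k(n)\ge\lambda+nD(\hat Q_k\|Q_k)-c\log n.\tag{20}$$
By Azuma's inequality, we may also assume that $S(n)=nG\hat P+o(n)$ and $\hat Q_k=\hat PW_k+o(1)$.

If all decoders are correct, then (20) and (3) give $\min_kI_k(\hat P)\ge C-o(1)$, so $\hat P=P^*+o(1)$. As in Appendix C-D, $N(n)/\sqrt n-Z^{(n)}$ tends to zero in probability on this event. Moreover, (20) and (5) give $\langle\eta',N(n)\rangle\ge a\sqrt n-c\log n$ on it.

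All decoders are correct with probability at least $1-K\epsilon$. Hence $1-K\epsilon\le\mathbb P[\langle\eta',Z\rangle\ge a]$, that is,
$$a\le\Big(\sum_k\eta_k'^2V_k\Big)^{1/2}\Phi^{-1}(K\epsilon).\qquad∎$$
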